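\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\kO}{\mathcal O}
\newcommand{\kE}{\mathcal E}
\newcommand{\kF}{\mathcal F}
\newcommand{\kH}{\mathcal H}
\newcommand{\kK}{\mathcal K}
\newcommand{\kL}{\mathcal L}
\newcommand{\kN}{\mathcal N}
\newcommand{\kT}{\mathcal T}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Coherent Sheaves and Unbounded Complexes on Proper Schemes of Tame Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

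\begin{abstract}
We list all proper schemes over an algebraically closed field, reduced or not,
whose category of coherent sheaves is tame, and all those whose derived category
is tame. In the second case tameness extends to all complexes with coherent
cohomology, with no boundedness condition. On chains and cycles of projective
lines, where Burban and Drozd classified the right bounded complexes, every such
complex is uniquely a direct sum of strings, bands and shifted skyscraper
sheaves. Some of the new strings are not quasi-isomorphic to any complex of
coherent sheaves. We single out those which are, and classify the objects of
$D(\Coh_X)$ as well.
\end{abstract}

\section{Introduction}

Let $X$ be a connected proper scheme over an algebraically closed field $k$.
Denote by $D(X)$ the derived category of all complexes of quasi-coherent sheaves
with coherent cohomology. It contains $D^b(\Coh_X)$ and $D^-(\Coh_X)$. The
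problem is to decide when the objects of $\Coh_X$ and of $D(X)$ can be
classified, and to classify them.

As in \cite{BD}, a category is called \emph{tame} if its indecomposable objects
are given by discrete data, possibly an infinite word, and at most one continuous
parameter. It is \emph{wild} if some family of its objects defines a functor from
finite-dimensional $k\langle a,b\rangle$-modules which preserves
indecomposability and non-isomorphy. We count $\PP^1$ among the chains of
projective lines and the nodal cubic among the cycles.

The following is known.
\begin{enumerate}
\item Vector bundles on $\PP^1$ and on elliptic curves are classified
\cite{Gr,At}. Drozd and Greuel \cite{DG} proved that vector bundles on a connected
reduced projective curve are wild unless it is an elliptic curve, a chain or a
cycle.
\item For chains and cycles, Burban and Drozd \cite{BD,Duke} classified the
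indecomposable objects of $D^-(\Coh_X)$. Later work treats the bounded category
of non-commutative nodal curves \cite{NC} and gives a surface model for the
bounded category of a cycle \cite{Op}.
\item Finite length modules over a complete noetherian commutative local
$k$-algebra with residue field $k$ are tame if it is a quotient of
$k[[x,y]]/(xy)$, or is $k[x,y]/(x^2,y^2)$ in characteristic $2$. Otherwise they
are wild \cite{Dr,Ri}. A finite-dimensional local algebra other than $k$ and
$k[\varepsilon]=k[x]/(x^2)$ has a wild bounded derived category \cite{BDF,BeD}.
\item Bennett-Tennenhaus \cite{BT} classified unbounded complexes of
\emph{finitely generated} projective modules over complete gentle algebras, such
as $k[[x,y]]/(xy)$, up to \emph{homotopy}. Positselski and Schn\"urer \cite{PS}
showed that $D(\Coh_X)\to D(X)$ is an equivalence for regular $X$, but is neither
full nor dense for $X=\Spec k[\varepsilon]$.
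\end{enumerate}

We remove two hypotheses from the theorem of Burban and Drozd: that $X$ is a
reduced curve, and that the complexes are right bounded.

\begin{theorem}\label{list}
Let $X$ be a connected proper $k$-scheme.
\begin{enumerate}
\item $\Coh_X$ is tame if $X$ is a closed subscheme of an elliptic curve or of a
cycle of projective lines, or if $\operatorname{char}k=2$ and
$X=\Spec k[x,y]/(x^2,y^2)$. Otherwise it is wild.
\item $D(X)$ is tame if $X$ is an elliptic curve, a chain or a cycle of projective
lines, $\Spec k$ or $\Spec k[\varepsilon]$. Otherwise already $D^b(\Coh_X)$ is
wild.
\end{enumerate}
\end{theorem}

The main part is Theorem \ref{main}, which gives a unique normal form for every
object of $D(X)$ on a chain or a cycle. Theorem \ref{naive} does the same for
$D(\Coh_X)$.

The matrix reduction of \cite{BD} does not apply directly. Even for an
indecomposable object of $D(X)$, the derived fibre at a node can be
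infinite-dimensional in every degree (Example \ref{zigzag}). We instead
approximate a complex by perfect ones and show that their normal forms have a
convergent subsequence.

\section{Main construction}

In Sections 2--5, $X$ is a singular chain or cycle. Let $\pi:\tilde X\to X$ be its
normalization, $S$ the set of nodes and $\tilde S=\pi^{-1}(S)$. For
$p\in\tilde S$ let $\bar p$ be the other point over $\pi(p)$. On each component
$L$ of $\tilde X$ choose a coordinate $t$ with
$L\cap\tilde S\subset\{0,\infty\}$, and let $t_p\in\{t,t^{-1}\}$ vanish at $p$.
At a node $s=\pi(p)$ we write
$$x=t_p,\quad y=t_{\bar p},\quad R=\hat\kO_{X,s}=k[[x,y]]/(xy),\quad
\tilde R=k[[x]]\times k[[y]].$$
Differentials raise the degree. Canonical truncations are denoted by $\tau$,
stupid ones by $\sigma$, and $\tau_n=\tau_{\ge-n}\tau_{\le n}$.

There are two kinds of \emph{elementary complexes} on $\tilde X$. To each we
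assign one or two formal symbols, its \emph{ends}.
\begin{itemize}
\item $\kO_L(d)[-i]$ has an end $\lambda_d(p,i)$ for each $p\in L\cap\tilde S$.
\item For $p\in L\cap\tilde S$ and $\ell\ge1$, the complex
$\kO_L(-\ell p)\hookrightarrow\kO_L$ in degrees $i,i+1$ has the ends
$\alpha_\ell(p,i)$ and $\omega_\ell(p,i+1)$. Its cohomology is
$\kT_\ell=\kO_{L,p}/(t_p^\ell)$.
\end{itemize}
An end $h=\xi(p,i)$ determines its elementary complex $N$. Fix a generator $e_h$
of the fibre $N^i|_p$, taking the class of $t_p^\ell$ for $\alpha_\ell$ and of $1$
for $\omega_\ell$. These vectors form a basis of $H^*(N|_{\tilde S})$.

\begin{definition}
A \emph{diagram} $\Gamma$ is a possibly infinite graph with the following data.
\begin{enumerate}
\item Each vertex $v$ is labelled by a node $s(v)$ and a degree $|v|\in\ZZ$.
\item Each edge $\gamma$ is labelled by an elementary complex $N_\gamma$. Each of
its ends $\xi(p,i)$ is attached to a vertex with $s(v)=\pi(p)$ and $|v|=i$. (If
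$X$ is a chain, an edge may have only one end.)
\item For each vertex $v$ and each point $p$ over $s(v)$, exactly one end of the
form $\xi(p,|v|)$ is attached to $v$. It is denoted by $h(v,p)$.
\item There is a local system $W$: non-zero finite-dimensional spaces $W_v$,
$W_\gamma$, with an isomorphism $W_v\cong W_\gamma$ for each attached end.
\end{enumerate}
\end{definition}

The components of a diagram are cycles and finite or infinite paths. An edge of
the second kind is an \emph{arrow} of length $\ell$, directed from $\alpha_\ell$
to $\omega_\ell$. It is \emph{short} if $\ell=1$. A \emph{short path} is a
directed path of short arrows. A vertex is \emph{transit} if one short arrow
enters it and another leaves it, and \emph{essential} otherwise.

\begin{definition}
A diagram is \emph{admissible} if
\begin{itemize}
\item[(A1)] it has only finitely many essential vertices of each degree;
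\item[(A2)] it has no infinite short path $v_0\to v_1\to v_2\to\cdots$.
\end{itemize}
A \emph{string} is an admissible path with $W$ of rank one. A \emph{band} is a
cycle whose labelled graph has no non-trivial automorphism and whose monodromy is
a Jordan block $J_r(\mu)$, $\mu\in k^*$.
\end{definition}

Finite diagrams are admissible. Every component of an admissible diagram has an
essential vertex. For any diagram put
$$\tilde P=\bigoplus_\gamma N_\gamma\otimes W_\gamma,\qquad
V=\bigoplus_v k_{s(v)}\otimes W_v[-|v|].$$
Define $\theta:V\to\pi_*(\tilde P|_{\tilde S})$ by
$\theta(w)=e_{h(v,p)}\otimes w+e_{h(v,\bar p)}\otimes w$ for $w\in W_v$, the two
terms lying in the summands of the edges attached to $v$. Let
$P=P(\Gamma)\subset\pi_*\tilde P$ be the preimage of $\theta(V)$. This is the
gluing of the triple $(\tilde P,V,\theta)$ from \cite{BD}. It takes disjoint
unions to direct sums.

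\begin{theorem}\label{main}
\begin{enumerate}
\item If $\Gamma$ is admissible, then $P(\Gamma)\in D(X)$.
\item Every object of $D(X)$ is isomorphic to $\kK\oplus P(\Gamma)$. Here $\Gamma$
is an admissible disjoint union of strings and bands, and
$\kK=\bigoplus_i\kK^i[-i]$ with $\kK^i$ of finite length and supported outside $S$.
\item $\kK$ and $\Gamma$ are unique up to isomorphism.
\item If $\Gamma$ is a string or a band, then $P(\Gamma)$ is indecomposable.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus the indecomposable objects of $D(X)$ are the strings, the bands and the
shifts of $\kO_z/\mathfrak m_z^r$ for regular points $z$. A continuous parameter
occurs only for perfect complexes.
\end{remark}

We prove parts 1, 3 and 4 here, and part 2 in Section 4.

Outside $S$, the complex $P$ is a sum of shifted line bundles and contractible
complexes. For $p$ over $s$, the complex $\tilde P_p\otimes k[[x]]$ has two
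summands. One has underlying module $V_s\otimes k[[x]]$ and comes from the ends at
$p$. The other, $C_p$, comes from the arrows at the other point of
$L\cap\tilde S$ and is contractible. The gluing condition therefore gives
\begin{equation}\label{local}
P_s\otimes_{\kO_s}R=Q_s\oplus xC_p\oplus yC_{\bar p},\qquad Q_s=V_s\otimes_kR .
\end{equation}
The last two summands are contractible. An arrow $v\to u$ of length $\ell$ at $p$
(at $\bar p$) contributes to the differential of $Q_s$ the isomorphism
$W_v\cong W_u$ multiplied by $x^\ell$ (by $y^\ell$).

For $m\ge1$ define the \emph{core} $\Gamma\langle m\rangle$ as follows. Keep the
vertices with degree in $[-m,m]$ and all edges attached to them, with their labels
and local system. An arrow may lose one of its vertices in this way. Then delete
the components without essential vertices.

\begin{lemma}\label{core}
The object $\tau_{m-1}P(\Gamma)$ depends only on $\Gamma\langle m\rangle$. If the
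core has $r<\infty$ essential vertices, then it has at most $(4m+3)r$ vertices,
and $\tau_{m-1}P(\Gamma)$ has coherent cohomology.
\end{lemma}

\begin{proof}
This object is computed from the terms of $P$ in degrees $[-m,m]$. That piece of
$P$ is a direct sum over the components of the graph which we kept. A deleted
component is a short path crossing the whole range. By \eqref{local}, up to
contractible summands it gives a piece of the exact complex
$\cdots\to R\xrightarrow{x}R\xrightarrow{y}R\to\cdots$. So it does not contribute
to $\tau_{m-1}P$.

The degree is strictly monotone along consecutive transit vertices. Hence at most
$2m+1$ of them follow an essential vertex on either side. Finally, a finite core
gives coherent terms.
\end{proof}

This proves part 1.

Let $Z\subset X$ be the Cartier divisor given at every node by $x-y$. Locally
$\kO_Z=k[\varepsilon]$, and we have $0\to\kO_S\to\kO_Z\to\kO_S\to0$. For a complex
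$E$ put $V^i(E)=H^i(E\Lt\kO_S)$. We obtain a connecting map
$\partial:V^i(E)\to V^{i+1}(E)$ and exact sequences
\begin{equation}\label{bock}
0\to V^i(E)/\partial V^{i-1}(E)\to H^i(E\Lt\kO_Z)\to
\ker\bigl(\partial|_{V^i(E)}\bigr)\to0 .
\end{equation}
The middle term depends only on $\tau_{\ge i}\tau_{\le i+1}E$, and is
finite-dimensional for $E\in D(X)$. The operator $\partial$ is locally nilpotent,
because $V(E)=\varinjlim V(\tau_{\le n}E)$ and $V^i(\tau_{\le n}E)=0$ for $i>n$.

Call a complex $C$ \emph{adapted} if the termwise pull-backs $\pi^*C$ and $C|_S$
compute the derived ones.

\begin{lemma}\label{flat}
If $\Gamma$ satisfies {\rm(A2)}, then $P$ is adapted. The natural maps
$\mathbf L\pi^*P\to\tilde P$ and $V(P)\to V$ are isomorphisms, and $\partial$ is
the sum of the maps $W_v\cong W_u$ over the short arrows $v\to u$.
\end{lemma}

\begin{proof}
By \eqref{local}, it suffices to show that $Q=Q_s$ computes the derived tensor
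products with $k$ and $\tilde R$. For any complex $C$ of free $R$-modules,
$C/(x-y)C$ defines a connecting map $\partial$ on $H^*(C\otimes k)$. For $C=Q$ it
is the stated sum. At most two maximal short paths start at a vertex, so this map
is locally nilpotent by (A2).

Let $Q'\to Q$ be a K-flat resolution with free terms, and let $C$ be its cone. As
above, $\partial$ is locally nilpotent on $H^*(Q'\otimes k)=H^*(Q\Lt k)$. By the
long exact sequence it is so on $H^*(C\otimes k)$. On the other hand, $C$ is
acyclic and $x-y$ is not a zero divisor. So $C/(x-y)C$ is acyclic, and $\partial$
is bijective on $H^*(C\otimes k)$. Hence $C\otimes k$ is acyclic. The sequence
$0\to R\to\tilde R\to k\to0$ shows that $C\otimes\tilde R$ is acyclic too.
\end{proof}

Following \cite{BD}, order the ends with given $(p,i)$ by
$$\omega_1<\omega_2<\cdots<\lambda_{d+1}<\lambda_d<\cdots<\alpha_2<\alpha_1 .$$
Let $\Gamma,\Gamma'$ be admissible and let $\phi:P(\Gamma)\to P(\Gamma')$ be a
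morphism in $D(X)$. By Lemma \ref{flat}, $V(\phi)$ has blocks
$\phi_{v'v}:W_v\to W'_{v'}$, where $v$ and $v'$ have the same node and degree.

\begin{lemma}\label{blocks}
If $h(v,p)<h(v',p)$, then $\phi_{v'v}=0$. If $h(v,p)=h(v',p)$ and the other ends
of these two edges are attached to $u$ and $u'$, then $\phi_{v'v}=\phi_{u'u}$
under the isomorphisms along the edges.
\end{lemma}

\begin{proof}
By Lemma \ref{flat}, the block is obtained by applying $H^i(-\Lt k_p)$ to the
component of $\mathbf L\pi^*\phi$ between the two edges. We may take $i=0$. The
ends $\omega_\ell$, $\lambda_d$, $\alpha_\ell$ then belong to $\kT_\ell$,
$\kO_L(d)$, $\kT_\ell[-1]$. The functor gives the top, the fibre and the socle,
respectively.

A map $\kT_\ell\to\kT_{\ell'}$ is zero on tops if $\ell<\ell'$, and zero on socles
if $\ell>\ell'$. There are no non-zero maps $\kT_\ell\to\kO_L(d)$, none
$\kO_L(d)\to\kO_L(d')$ for $d>d'$, and none from a sheaf to $\kT_\ell[-1]$. This
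proves the first claim. The second holds because an endomorphism of an elementary
complex multiplies both vectors $e_h$ by the same scalar.
\end{proof}

\begin{proof}[Proof of parts 3 and 4]
We use the lexicographic comparison of words, which goes back to \cite{GP}. For
infinite words compare \cite{Kr,BT}.

Leave $v$ through the end $h(v,p)$ and keep walking, recording the end through
which each vertex is left. This gives a word, which is infinite or stops at an
edge with one end. The \emph{type} of $v$ is the pair of words obtained from $p$
and $\bar p$. Order words lexicographically and types componentwise. Repeated use
of Lemma \ref{blocks} shows that
$$\phi_{v'v}\ne0\ \Longrightarrow\ \operatorname{type}(v')\le\operatorname{type}(v).$$
Let $\phi^\circ$ consist of the blocks between vertices of equal type. It follows
that $(\psi\phi)^\circ=\psi^\circ\phi^\circ$.

The type of $v$ determines the pointed universal cover of its component, as a
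labelled graph. This cover has no reflections, since the two ends at a vertex, or
of an edge, are different symbols. For a string it has no non-trivial
translations, by (A1). For a band its translations are exactly the deck
transformations. So in unions of strings and bands, two vertices have the same
type exactly when they correspond under an isomorphism of the labelled graphs of
their components. There is at most one such isomorphism between two components.

For a connected labelled graph $\Delta$, let $W_\Delta$ be the sum of the local
systems on all components of $\Gamma$ isomorphic to $\Delta$. It has finite rank
by (A1). By Lemma \ref{blocks}, $\phi^\circ$ gives morphisms of local systems
$W_\Delta\to W'_\Delta$.

Suppose that $\kK\oplus P(\Gamma)\cong\kK'\oplus P(\Gamma')$. The sheaf $\kK^i$
is the torsion of the $i$-th cohomology outside $S$, so $\kK\cong\kK'$. Since
$V(\kK)=0$, the isomorphism and its inverse have components between $P(\Gamma)$
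and $P(\Gamma')$ which are mutually inverse on $V$. Hence
$W_\Delta\cong W'_\Delta$ for all $\Delta$. The uniqueness of the Jordan form
gives $\Gamma\cong\Gamma'$.

Now let $\Gamma$ be a string or a band. Then $P\ne0$, since $V\ne0$. Let $\phi$ be
the projector onto a direct summand $E$ of $P$. As $W$ is indecomposable,
$\phi^\circ$ is $0$ or $1$. Passing to the complement, we may assume
$\phi^\circ=0$. For $0\ne w\in V$, choose a vertex of maximal type in the finite
support of $w$. The component of $V(\phi)w$ at this vertex is zero, so
$V(\phi)w\ne w$. Thus $V(E)=0$, and $E\Lt\kO_Z=0$ by \eqref{bock}. By Nakayama's
lemma the sheaves $H^i(E)$ vanish near $S$. They are torsion-free outside $S$, and
every component of $X$ meets $S$. Hence $E=0$.
\end{proof}

\section{Unbounded complexes on the nodal cubic}

Here are some diagrams on the irreducible curve with one node $s$. Their
cohomology is read off from \eqref{local}.

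\begin{example}
A short path which is infinite in both directions gives an acyclic complex. So
(A2) cannot be omitted. A short path $\cdots\to v_2\to v_1\to v_0$ is allowed, and
we call it a \emph{ray}. Two rays ending in the same vertex of degree $0$ give the
skyscraper sheaf $k_s$.
\end{example}

\begin{example}
A directed path of arrows of length $2$, infinite in both directions, is a string.
Its local form is $\cdots\to R\xrightarrow{x^2}R\xrightarrow{y^2}R\to\cdots$, and
$H^i\cong k_s$ for every $i\in\ZZ$.
\end{example}

\begin{example}\label{zigzag}
Start with a ray ending in degree $1$. Continue by short arrows down to degree
$-1$, up to $2$, down to $-2$, up to $3$, and so on. The essential vertices are
the turning points, one in each non-zero degree, so this is a string.

An upper turning point of degree $i$ contributes $R/(x,y)=k$ to $H^i$. A lower one
contributes $(xR\oplus yR)/R\cdot(x,y)\cong k$ to $H^{i+1}$. Again $P$ is
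indecomposable with $H^i\cong k_s$ for all $i$. But now every $V^i(P)$ is
infinite-dimensional. By Theorem \ref{naive}, $P$ is not quasi-isomorphic to a
complex of coherent sheaves. The example in \cite{PS} is a direct sum of longer
and longer pieces of a resolution; here such pieces form one indecomposable
object.
\end{example}

\section{Reduction to perfect complexes}

From the classification of Burban and Drozd we need only the perfect case.

\begin{theorem}[\cite{BD,Duke}]\label{perf}
Every perfect complex on $X$ is isomorphic to $\kK\oplus P(\Gamma)$, where $\kK$
is a bounded complex as in Theorem \ref{main} and $\Gamma$ is a finite disjoint
union of finite strings and bands.
\end{theorem}

In the language of \cite[Sections 2 and 4]{BD}, the triple of a perfect complex is
given by finitely many invertible matrices. They form a representation of a bunch
of chains, and our maps $\theta$ are its canonical forms \cite{Bo}.

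\begin{lemma}\label{trunc}
Let $Y$ be any projective $k$-scheme and $E,E'\in D(Y)$. If
$\tau_nE\cong\tau_nE'$ for all $n$, then $E\cong E'$.
\end{lemma}

\begin{proof}
The spaces $H_n=\Hom(\tau_nE,\tau_nE')$ are finite-dimensional, so they form a
Mittag-Leffler system. Let $I_n\subset H_n$ be the set of isomorphisms. For
$N\ge n$, the image of $I_N$ in $H_n$ equals $I_n\cap\operatorname{im}(H_N)$.
Indeed, an element of $I_N$ identifies $H_N\to H_n$ with the homomorphism
$\End(\tau_NE)\to\End(\tau_nE)$. For finite-dimensional algebras, a unit in the
image of a homomorphism lifts to a unit. So the non-empty sets $I_n$ form a
Mittag-Leffler system too, and there are compatible isomorphisms $f_n\in I_n$.

We have $E'=\operatorname{holim}\tau_{\ge a}E'$ \cite[Tag 08D3]{St}. All spaces
$\Hom(\tau_{\le b}E,(\tau_{\ge a}E')[j])$ are finite-dimensional, so
$\varprojlim^1$ vanishes and
$$\Hom(\tau_{\le b}E,E')=\varprojlim_a
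\Hom(\tau_{\ge a}\tau_{\le b}E,\tau_{\ge a}\tau_{\le b}E').$$
Thus the $f_n$ give compatible maps $\tau_{\le b}E\to E'$. These extend to
$E=\operatorname{hocolim}\tau_{\le b}E$, and the extension is an isomorphism on
cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
Let $E\in D(X)$. Let $\kK^i\subset H^i(E)$ be the largest subsheaf of finite
length supported outside $S$, and put $\kH^i=H^i(E)/\kK^i$. Resolve
$\tau_{\le n}E$ by a right bounded complex of vector bundles and apply
$\sigma_{\ge-n-1}$. This gives a perfect complex $E_n$ with
$$\tau_nE_n\cong\tau_nE,\qquad V^j(E_n)\cong V^j(\tau_{\le n}E)\quad(j\ge-n),$$
compatibly with $\partial$. Write $E_n\cong\kK_n\oplus P(\Gamma_n)$ by Theorem
\ref{perf}. For $|i|\le n$ we have $\kK_n^i\cong\kK^i$ and
$H^i(P(\Gamma_n))\cong\kH^i$.

\smallskip
\emph{Step 1. For fixed $m$, the cores $\Gamma_n\langle m\rangle$ with $n>m+1$
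fall into finitely many isomorphism classes.}

We first bound their size. Let $v$ be essential of degree $i$, $|i|\le m$. Either
no short arrow leaves $v$, or none enters it. The spaces $W_v$ of the first kind
lie in $\ker\partial$. The sum of those of the second kind injects into
$V^i/\partial V^{i-1}$. By \eqref{bock},
$$\sum_{v\text{ essential},\ |v|=i}\dim W_v\le\dim H^i(E\Lt\kO_Z).$$
Together with Lemma \ref{core}, this bounds the number of vertices of the core and
the ranks of its local system.

Next we bound the labels. Let $\kN$ be the cohomology sheaf of an edge of the
core. It lies in a degree $i$ with $|i|\le m+1$. The inclusions
$\pi_*(\tilde P(-\tilde S))\subset P\subset\pi_*\tilde P$ for $\Gamma_n$ show that
the natural map $\pi_*(\kN(-\tilde S))\to\pi_*\kN$ factors through $\kH^i$. If
$\kN=\kT_\ell$, its image has length $\ell-1$, which is therefore at most the
length of the torsion of $\kH^i$. If $\kN=\kO_L(d)$, the map is injective. Then
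$h^0(\kN(-\tilde S))\le h^0(\kH^i)$ bounds $d$ from above, and
$\Hom(\pi^*\kH^i,\kN)\ne0$ bounds it from below.

It remains to consider monodromy, which occurs only on cycles. A cycle in the core
is a band of $\Gamma_n$ lying in degrees $[-m,m]$. Its complex is an
indecomposable summand of $\tau_mE$. By the Krull--Schmidt theorem in
$D^b(\Coh_X)$ and part 3, there are finitely many such bands.

\smallskip
\emph{Step 2. The limit diagram.}

By a diagonal argument, there is a subsequence along which, for every $m$, the
core $\Gamma_n\langle m\rangle$ is eventually isomorphic to a fixed $\Delta_m$.
Choose isomorphisms $\Delta_m\cong\Delta_{m+1}\langle m\rangle$, and let $\Gamma$
be the union of $\Delta_1\subset\Delta_2\subset\cdots$. An arrow which lacks a
vertex in $\Delta_m$ has it in $\Delta_{m+1}$, so $\Gamma$ is a diagram.

We have $\Gamma\langle m\rangle=\Delta_m$, since every finite path of $\Gamma$
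lies in some $\Delta_{m'}$. In particular (A1) holds. Each component of $\Gamma$
has an essential vertex, and each cycle is a band. By Lemma \ref{core}, for large
$n$ in the subsequence,
$$\tau_{m-1}(\kK\oplus P(\Gamma))\cong\tau_{m-1}E_n\cong\tau_{m-1}E .$$
Lemma \ref{trunc} gives $E\cong\kK\oplus P(\Gamma)$.

\smallskip
\emph{Step 3. The limit satisfies {\rm(A2)}.}

Fix $i$ and put $V_n=V(\tau_{\le n}E)$. For $n>|i|$, the spaces
$V_n^i/\partial V_n^{i-1}$ form by \eqref{bock} an increasing chain of subspaces
of $H^i(E\Lt\kO_Z)$. It is constant from some $n_0>|i|$ on. So for $n\ge n_0$,
the space $V_n^i$ is the sum of $\partial V_n^{i-1}$ and the image of $V_{n_0}^i$.
Put $N=n_0-i+1$. Since $\partial^NV_{n_0}^i=0$, we get
\begin{equation}\label{stab}
\partial^NV^i(E_n)=\partial^{N+1}V^{i-1}(E_n)\qquad(n\ge n_0).
\end{equation}

Suppose that (A2) fails for $\Gamma$. Extend the infinite short path backwards as
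far as possible. This process stops, since its component has an essential vertex.
So we may assume that no short arrow enters $v_0$. Take $i=|v_0|$. The piece
$v_0\to\cdots\to v_{N+1}$, with all its attached ends, occurs in some $\Gamma_n$
with $n\ge n_0$. The vertices $v_1,\dots,v_N$ are transit, so every short path
ending in $v_N$ is part of this piece. Hence $\partial^NW_{v_0}$ has a non-zero
component at $v_N$, whereas $\partial^{N+1}V^{i-1}(E_n)$ has none. This
contradicts \eqref{stab}.

Finally, replace each path carrying a local system of rank $r$ by $r$ strings.
\end{proof}

\section{Description of the complexes of coherent sheaves}

\begin{theorem}\label{naive}
The functor $D(\Coh_X)\to D(X)$ is injective on isomorphism classes. An object
$\kK\oplus P(\Gamma)$ in normal form lies in its essential image if and only if
\begin{itemize}
\item[\rm(A3)] in each degree, all but finitely many vertices of $\Gamma$ lie on
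rays.
\end{itemize}
This condition holds for all objects with left bounded cohomology.
\end{theorem}

\begin{proof}
\emph{The image.} By Lemma \ref{flat}, the subspace
$V^i_\infty=\bigcap_N\partial^NV^{i-N}$ is the sum of the $W_v$ over the vertices
of degree $i$ which lie on rays. So (A3) says that each $V^i_\infty$ has finite
codimension in $V^i$. This holds for left bounded objects: by \eqref{bock}, the
cokernel of $\partial$ is then finite-dimensional in each degree and zero in low
degrees.

Let $C$ be any complex of coherent sheaves. The map
$V^i(\sigma_{\ge0}C)\to V^i(C)$ preserves $V^i_\infty$. Its cokernel embeds in the
finite-dimensional space $V^i(\sigma_{<0}C)$. Hence $C$ satisfies (A3).

Conversely, assume (A3). A maximal ray ends in an essential vertex, say of degree
$j$. Its other vertices give a direct summand $\cdots\to T^{j-2}\to T^{j-1}$ of
$\sigma_{<j}P$. Then $\cdots\to T^{j-2}\to d(T^{j-2})$ is an acyclic subcomplex of
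$P$. Divide $P$ by the direct sum of these subcomplexes. Only finitely many
maximal rays end in each degree, so by (A3) the quotient has coherent terms.

\smallskip
\emph{Injectivity.} Write $\approx$ for isomorphism in $D(\Coh_X)$. Let $C,C'$ be
complexes of coherent sheaves which are isomorphic in $D(X)$. We first prove
$C\approx C'$ in two cases.

(a) \emph{Both are adapted.} The sequence
$0\to\kO_X\to\pi_*\kO_{\tilde X}\to\kO_S\to0$ gives a quasi-isomorphism from
$C[1]$ to the cone of the composition
$$\pi_*\pi^*C\longrightarrow\pi_*(\pi^*C|_{\tilde S})\longrightarrow C|_S .$$
The first map comes from $\tilde X$, and the second is a map on $S$. An
isomorphism $C\cong C'$ induces compatible isomorphisms of these maps in
$D(\tilde X)$ and $D(S)$. These schemes are regular, so by \cite{PS} the
isomorphisms lie in $D(\Coh_{\tilde X})$ and $D(\Coh_S)$. Taking direct images and
cones gives $C\approx C'$.

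(b) \emph{Both have left bounded cohomology.} After truncation, $C$ is a quotient
of a left bounded contractible complex of vector bundles. Replace $C$ by the
shifted kernel, and do the same for $C'$. Both are now left bounded with
torsion-free terms. Since $X$ is Gorenstein, $(-)^\vee={\mathcal Hom}(-,\kO_X)$ is
an exact duality on torsion-free sheaves and computes the derived dual. So $C^\vee$
and $C'^\vee$ are isomorphic in $D^-(\Coh_X)$. Choose quasi-isomorphisms
$C^\vee\leftarrow F\to C'^\vee$ with $F$ a right bounded complex of vector
bundles. Their duals give $C\approx C'$.

In general, $C$ is the cone of a map $A\to B$, where $A=(\sigma_{<0}C)[-1]$ and
$B=\sigma_{\ge0}C$. By Theorem \ref{main}, $B\cong B_1\oplus B_2$, where $B_1$ is
the sum of the finitely many indecomposable summands with $H^0\ne0$. Both objects
satisfy (A3), so we may take $B_2$ with coherent terms. A string has at most two
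maximal rays. Hence the diagram of $B_1$ has finitely many vertices in each
degree, and its normal form is an adapted complex of coherent sheaves.

By (b), $B\approx B_1\oplus B_2$. The component $A\to B_2$ vanishes, since $A$
lies in degrees $\le0$ and $B_2$ has cohomology in degrees $\ge1$. Represent
$A\to B_1$ by a chain map from a right bounded complex of vector bundles. Its cone
$G$ is adapted, and $C\approx G\oplus B_2$. Likewise $C'\approx G'\oplus B_2'$.

By the uniqueness in Theorem \ref{main}, there are objects $E_{ij}$ with
$$G\cong E_{11}\oplus E_{12},\quad B_2\cong E_{21}\oplus E_{22},\quad
G'\cong E_{11}\oplus E_{21},\quad B_2'\cong E_{12}\oplus E_{22}.$$
For $E_{11},E_{12},E_{21}$ all spaces $V^i$ are finite-dimensional, so their
normal forms are adapted complexes of coherent sheaves. The object $E_{22}$ is
left bounded and so has a representative with coherent terms. By (a) and (b), the
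four isomorphisms hold in $D(\Coh_X)$. Hence $C\approx C'$.
\end{proof}

\section{Arbitrary proper schemes}

Now $X$ is any connected proper $k$-scheme. Put $A_n=k[[x,y]]/(xy,y^n)$ for
$1\le n\le\infty$, where $y^\infty=0$. A smooth point $p$ of an integral curve
$C\subset X$ is \emph{special} if $\hat\kO_{X,p}\cong A_n$ with $n\ge2$, the curve
being given by $y=0$. The next lemma shows that an embedded point counts like a
node.

\begin{lemma}\label{wild}
If $C\cong\PP^1$ has three special points, or if $C$ has positive arithmetic genus
and one special point, then $\Coh_X$ is wild.
\end{lemma}

\begin{proof}
Let $Y\subset X$ be the union of $C$ and the subschemes $x=y^2=0$ at the chosen
points. Then $\kO_Y=\kO_C\oplus\bigoplus_pk_p\,y$. Let $\kE$ be a vector bundle on
$C$ with a finite flag $\kE|_p=F_1\supset F_2\supset\cdots\supset0$ at each of
these points. Put
$$T_p=\bigoplus_jF_j\,x^{-j}\subset\kE|_p\otimes k((x))/k[[x]],\qquad
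\kF=\kE\oplus\bigoplus_pT_p .$$
Make $\kF$ an $\kO_Y$-module by letting $y$ act at $p$ through
$\kE\to\kE|_p\cong F_1x^{-1}=\operatorname{soc}T_p$.

The flagged bundle is recovered functorially from $\kF$. Namely, $\kE$ is $\kF$
modulo torsion, and $F_j$ is the preimage under $y$ of
$\operatorname{soc}T_p\cap x^{j-1}T_p$. Moreover, $\kF$ has no non-zero summand of
finite length: $y$ would kill it, so the whole socle would lie in its complement.
Hence the construction preserves indecomposability and non-isomorphy.

For a $k\langle a,b\rangle$-module $M$, let $U\subset M^5$ be the kernel of
$$\begin{pmatrix}1&0&1&1&1\\0&1&1&a&b\end{pmatrix}:M^5\to M^2 .$$
A block diagonal map $M^5\to M'^5$ takes $U$ into $U'$ exactly when its five
blocks are the same module homomorphism. On $\PP^1$ take $\kE=M^5\otimes\kO$, with
two opposite coordinate flags and the flag $M^5\supset U$. In positive genus take
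$\kE=\bigoplus_{j=1}^5M\otimes\kL_j$ with the flag $M^5\supset U$, where the
$\kL_j$ are pairwise non-isomorphic line bundles of degree $0$. In both cases
morphisms are block diagonal. So we get a fully faithful exact functor from
modules to flagged bundles.
\end{proof}

\begin{lemma}\label{dwild}
If $\hat\kO_{X,p}\cong A_n$ with $2\le n<\infty$, then $D^b(\Coh_X)$ is wild.
\end{lemma}

\begin{proof}
Put $z=y^{n-1}$, so that $xz=yz=0$. For a $k\langle a,b\rangle$-module $M$ put
$F=M\otimes_kA_n$ and consider the complex
$$F\xrightarrow{\,x+az\,}F\xrightarrow{\ z\ }F\xrightarrow{\,x+bz\,}F .$$
It is exact after inverting $x$, so its cohomology has finite length. Such perfect
complexes form a category equivalent to that of perfect complexes on $X$ supported
at $p$ \cite[2.6.3]{TT}.

Let $(g_0,\dots,g_3)$ be a chain map between the complexes of $M$ and $M'$, and
let $\bar g_j$ be the reductions modulo the maximal ideal. They depend only on the
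homotopy class. Since $xA_n\cap kz=0$, the first square gives $\bar g_0=\bar g_1$
and $\bar g_1a=a'\bar g_0$. The second gives $\bar g_1=\bar g_2$. The third gives
$\bar g_2=\bar g_3$ and $\bar g_3b=b'\bar g_2$. So reduction is a left inverse of
our functor. It kills no non-zero direct summand, by Nakayama's lemma. Hence the
functor preserves indecomposability and non-isomorphy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
1. If $X$ is closed in $Y$, then $\Coh_X$ is a full subcategory of $\Coh_Y$ closed
under direct summands. So the listed cases are tame by \cite{At,BD,Dr}.

Conversely, suppose that $\Coh_X$ is not wild, and apply the local result
\cite{Dr,Ri} recalled in the introduction. If $\dim X=0$, then $X$ embeds in the
nodal cubic or is the exceptional scheme in characteristic $2$. Otherwise the
completed local rings at closed points are one-dimensional quotients of
$k[[x,y]]/(xy)$, that is, rings $A_n$. Then $X$ is a projective curve. By
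\cite{DG}, $X_{\rm red}$ is an elliptic curve, a chain or a cycle.

Suppose that $X$ is not reduced. An embedded point is special on its component. By
Lemma \ref{wild}, that component is a line with at most two special points. So
$X_{\rm red}$ is a chain, and $X$ arises by gluing a scheme $\Spec k[y]/(y^n)$ to
one or both of its ends. Gluing projective lines instead gives a longer chain
which contains $X$. Every chain lies in a cycle.

2. Consider a scheme outside the second list. By the proof of part 1, it has wild
$\Coh_X$, or it is a curve to which Lemma \ref{dwild} applies, or it is
zero-dimensional and \cite{BDF,BeD} applies. In each case $D^b(\Coh_X)$ is wild.

Singular chains and cycles are covered by Theorem \ref{main}. On a point or a
smooth curve, bounded complexes are sums of their shifted cohomology sheaves. By
Lemma \ref{trunc} so are all objects of $D(X)$, and \cite{Gr,At} give the
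classification.

There remains $\Lambda=k[\varepsilon]$. The indecomposable bounded objects are the
$k[-i]$ and the complexes
$\Lambda_{a,b}=(\Lambda\xrightarrow{\varepsilon}\cdots\xrightarrow{\varepsilon}\Lambda)$
in degrees $a,\dots,b$. The latter have cohomology only in degrees $a$ and $b$. So
a truncation $\tau_n\Lambda_{a,b}$ is $\Lambda_{a,b}$, a shift of $k$, or zero.

Let $E\in D(X)$. The multiplicity of $\Lambda_{a,b}$ in $\tau_nE$ is therefore
constant for $n\ge|a|,|b|$, and that of $k[-i]$ is non-increasing for $n\ge|i|$.
Let $E'$ be the direct sum with the limiting multiplicities. Only finitely many of
its summands have cohomology in a given range $[-m,m]$. For large $n$ they are
exactly the summands of $\tau_nE$ with this property. Thus $\tau_mE'\cong\tau_mE$
for all $m$, and $E\cong E'$ by Lemma \ref{trunc}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{At} M.~Atiyah, {\it Vector bundles over an elliptic curve}, Proc. London
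Math. Soc. {\bf 7} (1957), 414--452.
\bibitem{BeD} V.~Bekkert, Yu.~Drozd, {\it Tame-wild dichotomy for derived
categories}, arXiv:math/0310352.
\bibitem{BDF} V.~Bekkert, Yu.~Drozd, V.~Futorny, {\it Derived tame local and
two-point algebras}, arXiv:0812.4783.
\bibitem{BT} R.~Bennett-Tennenhaus, {\it Functorial filtrations for homotopy
categories of some generalisations of gentle algebras}, arXiv:1608.08514.
\bibitem{Bo} V.~Bondarenko, {\it Representations of bundles of semi-chains and
their applications}, St. Petersburg Math. J. {\bf 3} (1992), 973--996.
\bibitem{BD} I.~Burban, Yu.~Drozd, {\it Coherent sheaves on singular projective
curves with nodal singularities}, arXiv:math/0101140.
\bibitem{Duke} I.~Burban, Yu.~Drozd, {\it Coherent sheaves on rational curves with
simple double points and transversal intersections}, Duke Math. J. {\bf 121}
(2004), 189--229.
\bibitem{NC} I.~Burban, Yu.~Drozd, {\it Non-commutative nodal curves and derived
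tame algebras}, arXiv:1805.05174.
\bibitem{Dr} Yu.~Drozd, {\it Representations of commutative algebras}, Funct.
Anal. Appl. {\bf 6} (1972), 286--288.
\bibitem{DG} Yu.~Drozd, G.-M.~Greuel, {\it Tame and wild projective curves and
classification of vector bundles}, J. Algebra {\bf 246} (2001), 1--54.
\bibitem{GP} I.~Gelfand, V.~Ponomarev, {\it Indecomposable representations of the
Lorentz group}, Uspekhi Mat. Nauk {\bf 23} (1968), no.~2, 3--60.
\bibitem{Gr} A.~Grothendieck, {\it Sur la classification des fibr\'es holomorphes
sur la sph\`ere de Riemann}, Amer. J. Math. {\bf 79} (1957), 121--138.
\bibitem{Kr} H.~Krause, {\it A note on infinite string modules}, CMS Conf. Proc.
{\bf 14} (1993), 309--312.
\bibitem{Op} S.~Opper, {\it Spherical objects, transitivity and auto-equivalences
of Kodaira cycles via gentle algebras}, arXiv:2011.08288.
\bibitem{PS} L.~Positselski, O.~Schn\"urer, {\it Unbounded derived categories of
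small and big modules: Is the natural functor fully faithful?}, arXiv:2003.11261.
\bibitem{Ri} C.~M.~Ringel, {\it The representation type of local algebras},
Lecture Notes in Math. {\bf 488} (1975), 282--305.
\bibitem{St} {\it The Stacks Project}, stacks.math.columbia.edu.
\bibitem{TT} R.~Thomason, T.~Trobaugh, {\it Higher algebraic K-theory of schemes
and of derived categories}, The Grothendieck Festschrift III (1990), 247--435.
\end{thebibliography}
\end{document}
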